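\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ol}{\overline}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MDM}{\mathbf{MDM}}
\newcommand{\ulMDM}{\underline{\mathbf{M}}\mathbf{DM}}
\newcommand{\ulMCor}{\underline{\mathbf{M}}\mathbf{Cor}}
\newcommand{\eff}{\mathrm{eff}}
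\newcommand{\gm}{\mathrm{gm}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Duality for motives with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero, we prove that the motive of every proper modulus pair becomes dualisable after inverting the Tate object and the complexes $[\Z\to\OO_s]$, where $\OO_s$, $0<s<1$, is the filtration of the structure sheaf by the order of poles. The resulting rigid category is universal, the functor to it from $\MDM_{\gm}$ is conservative, and the Hodge realisation extends to it. This answers a question of Kelly and Miyazaki. The geometric input, which holds over any perfect field, is that smooth projective varieties and the pairs $(\PP^1,r\infty)$ generate the motives of all projective strict normal crossings pairs.
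\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over a field of characteristic zero, every geometric motive of Voevodsky has a dual once the Tate object $\Z(1)$ is inverted \cite[\S 4.3]{Voe00}. This is the motivic form of Poincar\'e duality. In order to include cohomology theories which are not $\A^1$-invariant, Kahn, Miyazaki, Saito and Yamazaki constructed categories $\MDM^{\eff}_{\gm}\subset\ulMDM^{\eff}_{\gm}$, generated respectively by proper modulus pairs and by all modulus pairs \cite{KMSY1}, \cite{KMSY3}. Duality has been missing from this theory. Under two additional hypotheses, they showed that $\MDM_{\gm}=\MDM^{\eff}_{\gm}[\Z(1)^{-1}]$ is not rigid \cite[Proposition 6.5.4]{KMSY3}, and they proposed to look for a larger category (see also \cite{KaMi}).

Kelly and Miyazaki approached the problem through a realisation functor.

\begin{thm}[{\cite[Theorems 1.3, 1.6]{KeMi}}]\label{thm:KM}
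Suppose $\mathrm{char}(k)=0$. There is a tensor functor $R:\ulMDM^{\eff,\mathrm{op}}_{\gm}\to D(\Vect_k)$ whose value on a normal crossings pair $(X,D)$ is
\[
\bigoplus_{q\geq0}R\Gamma\bigl(X,\Omega^q_X(\log|D|)(D-|D|)\bigr)[-q].
\]
\end{thm}

We call $R$ the Hodge realisation. It follows that an object can be inverted compatibly with $R$ only if its realisation is one dimensional \cite[Corollary 1.7]{KeMi}. In this connection, Kelly and Miyazaki raise the question of what has to be inverted to get a category of motives with modulus with duality.

This paper answers the question. For a rational number $s>0$ and a modulus pair $\sX=(\ol X,X^\infty)$ with interior $X^\circ$, put
\[
\OO_s(\sX):=\{a\in\OO(X^\circ):\divi(a)+sX^\infty\geq0\text{ on the normalisation of }\ol X\}.
\]
For $0<s<1$ we define the \emph{Deligne object of slope $s$} to be the complex
\[
\DD_s:=[\Z\longrightarrow\OO_s]
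\]
in degrees $0$ and $1$. On a complex manifold, the exponential identifies the Deligne complex $[\Z\to\OO]$ with $\OO^\times[-1]$. Algebraically, $\DD_s$ and $\Z(1)$ are different objects, and it turns out that both must be inverted.

\begin{thm}\label{thm:main}
Suppose $\mathrm{char}(k)=0$. The objects $\DD_s$ belong to $\MDM^{\eff}_{\gm}$. Put
\[
\MDM_{\rig}:=\MDM_{\gm}\bigl[\DD_s^{-1}:s\in\Q,\ 0<s<1\bigr].
\]
\begin{enumerate}
\item Every object of $\MDM_{\rig}$ is dualisable.
\item A tensor functor $\MDM_{\gm}\to\sC$ takes all its values in dualisable objects if and only if it inverts every $\DD_s$, that is, if and only if it extends to $\MDM_{\rig}$.
\item Every endomorphism killed by $\MDM_{\gm}\to\MDM_{\rig}$ is nilpotent. In particular, this functor is conservative.
\item The Hodge realisation and the forgetful functor $\MDM_{\gm}\to\DM_{\gm}$ extend to $\MDM_{\rig}$.
\end{enumerate}
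\end{thm}

The coefficients are integral, and there is no restriction on the dimension or on the multiplicities. We deduce a finiteness theorem analogous to the one for mixed Weil cohomologies \cite{CD}.

\begin{cor}\label{cor:finite}
Suppose $\mathrm{char}(k)=0$. Let $K$ be a field and $H:\MDM^{\eff,\mathrm{op}}_{\gm}\to D(\Vect_K)$ a tensor functor with $H(\Z(1))\neq0$. Then $H$ extends to $\MDM_{\rig}$, and all its values are finite dimensional.
\end{cor}

Two simpler answers that one might have hoped for are impossible.

\begin{thm}\label{thm:nogo}
Suppose $\mathrm{char}(k)=0$.
\begin{enumerate}
\item There is no fully faithful tensor functor from $\MDM_{\gm}$ to a rigid tensor category. In particular, $\MDM_{\gm}$ is not rigid.
\item Let $T\in\ulMDM^{\eff}_{\gm}$ be any object with $R(T)$ one dimensional. Then $M(\PP^1,r\infty)$ is not dualisable in $\ulMDM^{\eff}_{\gm}[T^{-1}]$ for $r\gg0$.
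\end{enumerate}
\end{thm}

The reason for (1) is that duality creates a new morphism from the additive group to the multiplicative group, which behaves like the exponential (Remark \ref{rem:exp}).

Theorem \ref{thm:main} rests on two results about effective motives. The first reduces everything to the projective line.

\begin{thm}\label{thm:gen}
Let $k$ be a perfect field. Let $\sG\subset\MDM^{\eff}_{\gm}$ be the smallest thick subcategory which is closed under $\otimes$ and contains $M(Y)$ for all smooth projective $Y$ and $M(\PP^1,r\infty)$ for all $r\geq1$. Then $M(X,D)\in\sG$ whenever $X$ is smooth projective and $|D|$ has strict normal crossings. If $\mathrm{char}(k)=0$, then $\sG=\MDM^{\eff}_{\gm}$.
\end{thm}

The second describes the motive of the projective line.

\begin{thm}\label{thm:line}
Suppose $\mathrm{char}(k)=0$. For integers $r\geq1$ and rational numbers $0<s<1$, there are isomorphisms in $\ulMDM^{\eff}$
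\[
M(\PP^1,r\infty)\cong\Z\oplus\bigoplus_{j=1}^{r-1}\OO_{j/r},\qquad
\Sym^2\OO_s\cong\OO_s,\qquad
\textstyle\bigwedge^2\OO_s\cong\OO_s(1)[1].
\]
\end{thm}

Theorem \ref{thm:line} has predecessors at the level of homology. The Suslin homology of curves with modulus was computed by R\"ulling and Yamazaki \cite{RY}, and Koizumi and Miyazaki recovered the Witt vectors from $\PP^1$ with rational modulus \cite{KoMi}. R\"ulling, Sugiyama and Yamazaki proved $\mathbb{G}_a\otimes\mathbb{G}_m\cong\Omega^1_{/\Z}$ and $\mathbb{G}_a\otimes\mathbb{G}_a\cong\mathbb{G}_a\oplus\Omega^1_{/\Z}$ for reciprocity sheaves \cite{RSY}. We need the derived tensor product, and we compute it geometrically. Duality theorems with modulus are known for particular cohomology theories, see for example \cite{KrMa} and its references. To our knowledge, none was known for the category of motives with modulus itself.

After some recollections (\S\ref{sec:review}), we prove Theorem \ref{thm:gen} (\S\ref{sec:gen}). We cut $M(X,D)$ into pieces supported on the strata of $D$. Modulo smaller strata, each piece is unchanged by certain blow-ups, and enough such blow-ups linearise a neighbourhood of the stratum. We then compute $M(\PP^1,r\infty)$ (\S\ref{sec:line}) and the tensor square of $\OO_s$ (\S\ref{sec:square}). The statements on duality are deduced in \S\ref{sec:duality}. In positive characteristic we prove Theorem \ref{thm:gen}, but no analogue of Theorem \ref{thm:main}.

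\subsection*{Notation and Convention}
The base field $k$ is perfect, and from \S\ref{sec:line} on it has characteristic $0$. A \emph{tensor category} is the homotopy category of an idempotent complete stable $\infty$-category with a biexact symmetric monoidal structure. Its dualisable objects form a thick subcategory closed under $\otimes$, and it is \emph{rigid} if all objects are dualisable. A \emph{tensor functor} is a triangulated strong symmetric monoidal functor. An object $L$ is \emph{symmetric} if the symmetry of $L\otimes L$ is the identity. We write $\fib$ for the cone shifted by $-1$.

A family of smooth divisors is \emph{transversal} if any $e$ of them meet in a smooth subscheme of codimension $e$, possibly empty. Pullbacks of divisors are often denoted by the same letter. We put $M(X):=M(X,\varnothing)$ and $P_r:=M(\PP^1,r\infty)$.

\section{Review of motives with modulus}\label{sec:review}

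\subsection{The categories}
We use the category $\ulMCor$ of modulus pairs and modulus correspondences, its tensor product, and the cube $\bcube=(\PP^1,\infty)$; see \cite[\S\S 1, 2]{KMSY3} or \cite[\S\S 2, 4]{KeMi}. The category $\ulMDM^{\eff}$ is the quotient of the derived category of additive presheaves on $\ulMCor$ by two kinds of relations: cube invariance, and Mayer--Vietoris for elementary Nisnevich squares of the ambient space. The motives $M(\sX)$ are compact generators, and $\MDM^{\eff}_{\gm}$ is the thick subcategory generated by the proper pairs \cite[Theorems 3.3.1, 5.2.2]{KMSY3}. We need the following facts.

\begin{enumerate}
\item[(M1)] A blow-up with centre inside the modulus, equipped with the pullback of the modulus, is an isomorphism in $\ulMCor$.
\item[(M2)] If $P\to X$ is a $\PP^1$-bundle with a section $S$, then $M(P,D+S)\cong M(X,D)$. Indeed, Zariski locally this is cube invariance.
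\item[(M3)] There is a tensor functor $\omega:\MDM^{\eff}_{\gm}\to\DM^{\eff}_{\gm}$ sending a pair to its interior. It is bijective on morphisms into $M(Y)[n]$ for $Y$ smooth and proper \cite[Theorems 3, 4]{KMSY3}. Thus effective Chow motives embed in $\MDM^{\eff}_{\gm}$. In particular, $\Z(1)$ is symmetric, and $M(Y)$ is dualisable in $\MDM_{\gm}$ for $Y$ smooth projective.
\item[(M4)] Let $X$ be smooth, $|D|$ a strict normal crossings divisor, and $C\subset X$ a smooth closed subscheme transversal to the strata of $|D|$. Let $X'$ be the blow-up along $C$ and $E$ the exceptional divisor. Then the complex $(E,D)\to(C,D)\oplus(X',D)\to(X,D)$ is zero in $\ulMDM^{\eff}$ \cite{KS}.
\end{enumerate}

By a \emph{complex over $X$} we mean a bounded complex $K$ in $\ulMCor$ whose ambient spaces are $X$-schemes and whose differentials are linear combinations of ambient morphisms over $X$. It has a base change $K_V$ along any \'etale $V\to X$. We say that $K$ is \emph{supported on} a closed subscheme $Z$ if $K_V=0$ in $\ulMDM^{\eff}$ for all $V$ \'etale over $X\setminus Z$. In this case Mayer--Vietoris gives \emph{excision}: $K_V\cong K$ whenever $V$ is an \'etale neighbourhood of $Z$, that is, whenever $V\times_XZ\cong Z$.

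\subsection{The complexes $W$}

\begin{defi}
Let $X$ be smooth, and let $B,D_1,\dots,D_c$ be effective divisors. Write $\bD=(D_1,\dots,D_c)$. We denote by $W(X,B;\bD)$ the total complex of the cubical diagram
\[
J\longmapsto\Bigl(X,\ B+\sum_{i\in J}D_i\Bigr),\qquad J\subset\{1,\dots,c\},
\]
with $J=\{1,\dots,c\}$ in degree $0$. We omit $B$ when it is zero.
\end{defi}

For example, $W(X;D)=\fib(M(X,D)\to M(X))$. The complex $W(X,B;\bD)$ is contractible over the complement of each $|D_i|$, so it is supported on $\bigcap_i|D_i|$. Directly from the definition we get a distinguished triangle
\begin{equation}\label{eq:add}
W(X;B_1,B_2,\bD)\to W(X;B_1+B_2,\bD)\to W(X;B_1,\bD)\oplus W(X;B_2,\bD).
\end{equation}

For a single pair, the next proposition consists of special cases of the projective bundle formula, the blow-up formula and Matsumoto's tame Gysin triangle; see \cite[\S 7]{KMSY3}, \cite{KS}, \cite{Mat}. We repeat the standard arguments because we need them for diagrams.

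\begin{prop}\label{prop:tame}
Let $X$ be smooth projective, and suppose that the support of $B+\sum D_i$ has strict normal crossings.
\begin{enumerate}
\item If $P\to X$ is the projectivisation of a vector bundle of rank two, then the fibre of $W(P,B;\bD)\to W(X,B;\bD)$ is $W(X,B;\bD)(1)[2]$.
\item If $X'$ is the blow-up along a smooth subscheme $C$ of codimension two, transversal to all strata, then the fibre of $W(X',B;\bD)\to W(X,B;\bD)$ is $W(C,B;\bD)(1)[2]$.
\item If $Z$ is a smooth divisor transversal to all strata, then
\[W(X,B;Z,\bD)\cong W(Z,B;\bD)(1)[1].\]
\end{enumerate}
These isomorphisms commute with automorphisms of the data.
\end{prop}

\begin{proof}
We construct maps for the whole diagram. It then suffices to check that they are isomorphisms at each vertex, whose divisor we call $D$.

(1) By (M3), a line bundle of relative degree one gives $\xi:M(P)\to\Z(1)[2]$. Composing $\id\otimes\xi$ with the ambient morphisms $(P,D)\to(X,D)\otimes(P,\varnothing)$ gives a map to $W(X,B;\bD)(1)[2]$. Changing the line bundle alters this by a map which factors through the projection to $W(X,B;\bD)$. Its restriction to the fibre is therefore canonical.

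After a twist, the vector bundle is a subbundle of $\OO^{N+1}$, and we may take $\xi$ to be the pullback of the hyperplane class along $P\to\PP^N$. Over small open sets $U\subset X$, the subbundle is the graph of a matrix $G$ over a coordinate plane. The matrices $uG$, $u\in\A^1$, define a $\bcube$-homotopy from $U\times\PP^1\to\PP^N$ to a constant linear embedding. So over $U$, our map together with the projection is the tensor product of $M(U,D)$ with $M(\PP^1)\cong\Z\oplus\Z(1)[2]$. We conclude by Mayer--Vietoris.

(2) This follows from (1) and (M4).

(3) Let $Y$ be the blow-up of $X\times\PP^1$ along $Z\times\{0\}$, let $P$ be its exceptional divisor, and let $\tilde Z$ be the strict transform of $Z\times\PP^1$. Then $Z_0=\tilde Z\cap P$ is a section of $P\to Z$. The inclusions of $X\times\{1\}$ and of $P$ give
\[
W(X,D;Z)\longrightarrow W(Y,D+X\times\infty;\tilde Z)\longleftarrow W(P,D;Z_0).
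\]
We claim that both are isomorphisms. Their cones are complexes over $X$ supported on $Z$. Zariski locally, $(X,D,Z)$ and $(Z\times\A^1,D|_Z\times\A^1,Z\times\{0\})$ have a common \'etale neighbourhood of $Z$ \cite[\S 3]{KS}. Removing the tensor factor $(Z,D)$ and using excision, we may assume that $X=\PP^1$, $D=0$ and $Z$ is a point.

Contract the strict transform of $X\times\{0\}$, which is disjoint from $\tilde Z$. This replaces $Y$ by a $\PP^1$-bundle $\Sigma\to\PP^1$ with section $\tilde Z$, and our maps by the inclusions of the fibres $\Sigma_u$, $u=0,1$. Now $M(\Sigma_u)\cong M(\Sigma,\Sigma_\infty)$ by (1), and $M(\Sigma_u,\tilde Z)\cong\Z\cong M(\Sigma,\Sigma_\infty+\tilde Z)$ by (M2). This proves the claim.

Finally, the composite $M(P,D+Z_0)\to M(P,D)\to M(Z,D)$ is an isomorphism by (M2). So the fibre of the first map is the fibre of the second shifted by $-1$, and (1) applies.
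\end{proof}

\section{Reduction to the projective line}\label{sec:gen}

In this section we prove Theorem \ref{thm:gen}. We establish the following statement by induction on $n$.

\begin{enumerate}
\item[$(A_n)$] Let $D_1,\dots,D_c$ be effective divisors on a smooth projective $X$. Suppose that no two have a common component, that their union has strict normal crossings, and that $\dim X\leq n+c$. Then $W(X;D_1,\dots,D_c)\in\sG$.
\end{enumerate}

If $n<0$, then $\bigcap|D_i|$ is empty and the complex is zero. The case $c=0$ holds by the definition of $\sG$. We write $\equiv$ for isomorphism in the Verdier quotient $\MDM^{\eff}_{\gm}/\sG$.

\subsection{Elementary modifications}

\begin{defi}
Let $Z_1,\dots,Z_c,H$ be a transversal family on a smooth projective $X$. The \emph{elementary modification} of $(X,Z_\bullet)$ at $(H,Z_i)$ is the blow-up $X'$ of $X$ along $H\cap Z_i$, together with the strict transforms $Z'_1,\dots,Z'_c$.
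\end{defi}

The $Z_j'$, the strict transform $H'$ and the exceptional divisor $E$ again form a transversal family. For $j\neq i$ the divisor $Z'_j$ is the pullback of $Z_j$, and $\bigcap Z_j'\to\bigcap Z_j$ is an isomorphism.

\begin{prop}\label{prop:modif}
Assume $(A_{n-1})$. If $(X',Z'_\bullet)$ is an elementary modification of $(X,Z_\bullet)$ and $\dim X=n+c$, then for all $r_i\geq1$ we have
\[
W(X;r_1Z_1,\dots,r_cZ_c)\equiv W(X';r_1Z'_1,\dots,r_cZ'_c).
\]
\end{prop}

\begin{proof}
We may assume that $\pi:X'\to X$ has centre $C=H\cap Z_1$. Put $\bD=(r_2Z_2,\dots,r_cZ_c)$ and
\[
w(B):=W(X;B,\bD),\qquad w'(B):=W(X';B,\bD).
\]
By $(A_{n-1})$ we have $W(C;\bD)\in\sG$. This has two consequences. First, (M1) and Proposition \ref{prop:tame}(2) give
\begin{equation}\label{eq:pull}
w'(\pi^*B)\equiv w(B)\qquad\text{for }B=aZ_1+bH\neq0,\quad a,b\geq0.
\end{equation}
Secondly, $w'(E)\cong W(E;\bD)(1)[1]\equiv0$ by Proposition \ref{prop:tame}(3) and (1).

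By \eqref{eq:add} and $(A_{n-1})$, the natural maps give
\begin{align}
w(aZ_1+bH)&\equiv w(aZ_1)\oplus w(bH),\label{eq:sum1}\\
w'(aZ_1'+eE+bH')&\equiv w'(aZ_1')\oplus w'(eE)\oplus w'(bH')\label{eq:sum2}
\end{align}
for all $a,b,e\geq0$. Let $a,b\geq1$. By \eqref{eq:pull} and \eqref{eq:sum1}, the natural map
\[
w'\bigl(aZ_1'+(a+b)E+bH'\bigr)\longrightarrow w'(aZ_1'+aE)\oplus w'(bE+bH')
\]
is an isomorphism modulo $\sG$. Under \eqref{eq:sum2}, it is the direct sum of the identities of $w'(aZ_1')$ and $w'(bH')$ and of the map $w'((a+b)E)\to w'(aE)\oplus w'(bE)$. So this last map is an isomorphism modulo $\sG$. By induction on $e$, we get $w'(eE)\equiv w'(E)^{\oplus e}\equiv0$. Therefore
\[
w(r_1Z_1)\equiv w'(r_1Z_1'+r_1E)\equiv w'(r_1Z_1').\qedhere
\]
\end{proof}

\subsection{Tubular neighbourhoods}

A smooth projective subvariety does not in general have an \'etale neighbourhood which retracts onto it. We show that it acquires one after enough elementary modifications. The argument is a rescaled Hensel's lemma, in the spirit of \cite{Elk}.

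\begin{prop}\label{prop:tub}
Let $Z_1,\dots,Z_c$ be a transversal family on a connected smooth projective $X$. There is a sequence of elementary modifications of $(X,Z_\bullet)$, with result $(\ol X,\ol Z_\bullet)$, which has the following property. For each connected component $Z$ of $\bigcap Z_i$, there are
\begin{enumerate}
\item a sequence of elementary modifications of $(Z\times(\PP^1)^c,\{T_i=0\}_{1\leq i\leq c})$, with result $(\ol Y,\ol T_\bullet)$, where the $T_i$ are the coordinates of $(\PP^1)^c$, and
\item \'etale maps $\ol X\leftarrow V\to\ol Y$ under which $\ol Z_i$ and $\ol T_i$ have the same pullback, and the intersection of these pullbacks maps isomorphically to $Z$ on both sides.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the modifications.} By Bertini's theorem (by \cite{Poo} if $k$ is finite), there are ample divisors $H_1,\dots,H_m$, $m\geq1$, such that $H_\bullet,Z_\bullet$ is a transversal family and there are rational functions $f_i$ with
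\[
\divi(f_i)=Z_i+\sum\nolimits_ac_{ia}H_a,\qquad c_{ia}\in\Z.
\]
Indeed, write each $\OO(Z_i)$ as a difference of very ample line bundles, and choose divisors in two consecutive large multiples of each of them. The open set $U=X\setminus\bigcup H_a$ is affine. Let $t_i$ and $h_a$ denote local equations of $Z_i$ and $H_a$, and put $h=\prod h_a$.

In the elementary modification at $(H_a,Z_i)$, the complement of the strict transform of $H_a$ is $\Spec\OO_X[t_i/h_a]$. There the strict transform of $Z_i$ has equation $t_i/h_a$, and the exceptional divisor has equation $h_a$. We rename the exceptional divisor $H_a$ and continue. After doing this $\nu$ times for each pair $(a,i)$, we obtain $\ol X_\nu$. It contains
\[
X_\nu=\Spec\OO_X[t_1/h^\nu,\dots,t_c/h^\nu]
\]
as an open neighbourhood of $\bigcap Z_i$, which is cut out by the $t_i/h^\nu$. Fix a component $Z$. We show that $\ol X=\ol X_\nu$ works for all large $\nu$.

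\emph{Step 2: a retraction.} Since $Z\cap U$ is smooth and $U$ is affine, there is a connected affine \'etale neighbourhood $V_0\to U$ of $Z\cap U$ with a retraction $\rho:V_0\to Z\cap U$ \cite[Tag 07M7]{Stacks}. We may assume that it misses the other components of $\bigcap Z_i$. We claim that for large $\nu$, the map $\rho$ extends to a retraction of an \'etale neighbourhood of $Z$ in $X_\nu$.

Cover $Z$ by finitely many affine open sets $\Spec A\subset X$ which meet no other component, and on which the $t_i$ and $h_a$ are defined. For one of them, choose $x_l\in A$ generating the $k$-algebra $A/(t)$. Let $\Spec B\subset V_0$ be an affine open neighbourhood of $\Spec A[1/h]/(t)$ which lies over $\Spec A$ and which $\rho$ maps into $\Spec A/(t)$. As $B/(t)=A[1/h]/(t)$, the $A[1/h]$-algebra $B$ has generators $y_1,\dots,y_N\in(t)B$. We include the elements $\rho^*(x_l|_Z)-x_l$ among them. Write
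\[
y_j=\sum\nolimits_it_i\,G_{ij}(y),\qquad G_{ij}\in A[1/h][Y_1,\dots,Y_N],
\]
and let $\nu$ be so large that all $h^\nu G_{ij}$ lie in $A[Y]$. Put $t'_i=t_i/h^\nu$ and
\[
B':=A[t'][Y]\big/\Bigl(Y_j-\sum\nolimits_it_i'\cdot h^\nu G_{ij}(Y)\Bigr)_{1\leq j\leq N}.
\]
Then $B'/(t')=A/(t)$, and the Jacobian matrix of the equations is the identity modulo $(t')$. Hence $\Spec A/(t)$ has a connected open neighbourhood $V'\subset\Spec B'$ which is \'etale over $X_\nu$. The closed immersion $\Spec B\to\Spec B'[1/h]$ is a local isomorphism along $t=0$, since both sides are \'etale over $U$ there. Thus $V'$ and $V_0$ have the same function field. Each $\rho^*(x_l|_Z)$ has the form $x_l+Y_j$, so $\rho$ is a morphism on $V'$ and is the identity on $\Spec A/(t)$.

By Zariski's main theorem, $V'$ is open in the normalisation of $X_\nu$ in $k(V_0)$. Let $V$ be the union of the finitely many $V'$. The preimage of $\bigcap Z_i$ in $V$ is irreducible, and it is separated, \'etale, birational and surjective over $Z$. So it is isomorphic to $Z$, and the claim is proved.

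\emph{Step 3: linearisation.} Near $Z$, the function $\rho^*(h_a|_Z)-h_a$ lies in the ideal generated by the $t_i/h^\nu$. Pull $V$ back to $X_{\nu+1}$. The function then lies in $h\cdot(t_1/h^{\nu+1},\dots,t_c/h^{\nu+1})$, so $\rho^*(h_a|_Z)/h_a$ is a unit near $Z$. After increasing $\nu$ and shrinking $V$, we may therefore assume that $\rho^*(H_a\cap Z)=H_a$ on $V$, and that all $e_{ia}:=\nu+c_{ia}$ are positive.

Now apply the procedure of Step 1 to $Z\times(\PP^1)^c$ and the divisors $(H_a\cap Z)\times(\PP^1)^c$, modifying $e_{ia}$ times for the pair $(a,i)$. The result $\ol Y$ contains the relative spectrum over $Z$ of the algebra generated by the $T_i/\prod_a(h_a|_Z)^{e_{ia}}$. On $V$ we have $\divi(f_i)=\ol Z_i+\sum_ae_{ia}H_a$, so $f_i/\prod_a\rho^*(h_a|_Z)^{e_{ia}}$ is a local equation of $\ol Z_i$. Hence $(\rho,f_1,\dots,f_c)$ defines a morphism $V\to\ol Y$ which is the identity on $Z$ and pulls $\ol T_i$ back to $\ol Z_i$. It is \'etale along $Z$, and we shrink $V$ once more.
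\end{proof}

\subsection{End of proof of Theorem \ref{thm:gen}}

Assume $(A_{n-1})$. To prove $(A_n)$, we may suppose that $X$ is connected of dimension $n+c$. By \eqref{eq:add} and $(A_{n-1})$, we may also suppose that $D_i=r_iZ_i$ with $Z_i$ smooth. Propositions \ref{prop:modif} and \ref{prop:tub}, together with excision, give
\begin{align*}
W(X;r_\bullet Z_\bullet)&\equiv W(\ol X;r_\bullet\ol Z_\bullet)\cong\bigoplus_ZW(\ol Y;r_\bullet\ol T_\bullet)\\
&\equiv\bigoplus_ZM(Z)\otimes\bigotimes_{i=1}^c\fib\bigl(P_{r_i}\to M(\PP^1)\bigr),
\end{align*}
where $Z$ runs over the components of $\bigcap Z_i$. The last object lies in $\sG$. Thus $(A_n)$ holds for all $n$, and the case $c=1$ gives the first assertion.

Suppose that $\mathrm{char}(k)=0$, and let $(X,D)$ be a proper modulus pair. We show $M(X,D)\in\sG$ by induction on $\dim X$. By resolution of singularities and (M1), we may assume that $X$ is smooth and $|D|$ has strict normal crossings. By Chow's lemma and Hironaka's principalisation theorem, $X$ becomes projective after a sequence of blow-ups whose centres are smooth, connected, and have normal crossings with the pullback of $D$. A centre inside the modulus does not change the motive. Any other centre is transversal to the modulus, and does not change the motive modulo $\sG$, by (M4) and induction. This completes the proof. \qed

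\section{The motive of the projective line with modulus}\label{sec:line}

From now on $\mathrm{char}(k)=0$. The presheaf $\sX\mapsto\OO(X^\circ)$ has transfers given by the trace. So the function $t^j$ on $\A^1$ defines a morphism $p_j$ from $\Z_{\tr}(\PP^1,r\infty)$ to this presheaf. It sends a cycle to the sum of the $j$th powers of its points.

\begin{prop}\label{prop:line}
The map $(\deg,p_1,\dots,p_{r-1})$ is a surjection of presheaves
\[
\Z_{\tr}(\PP^1,r\infty)\longrightarrow\Z\oplus\bigoplus_{j=1}^{r-1}\OO_{j/r},
\]
and it is an isomorphism in $\ulMDM^{\eff}$. The automorphism $t\mapsto2t$ acts on $\OO_{j/r}$ by $2^j$, and the point $t=1$ maps to $(1,\dots,1)$.
\end{prop}

In particular, $\OO_s$ is a presheaf on $\ulMCor$ for $0<s<1$, and both $\OO_s$ and $\DD_s$ belong to $\MDM^{\eff}_{\gm}$.

\begin{proof}
Let $\sX$ have connected interior. Call a monic polynomial $P=t^n+a_1t^{n-1}+\dots+a_n$ over $\OO(X^\circ)$ \emph{admissible} if $a_i\in\OO_{i/r}(\sX)$ for all $i$. Let $f$ be a local equation of $X^\infty$. Admissibility says that all $f^{i/r}a_i$ are integral over $\OO_{\ol X}$, or equivalently, that $f^{1/r}\alpha$ is integral for each root $\alpha$ of $P$. The elementary correspondences from $X^\circ$ to $\A^1$ are the divisors of irreducible monic polynomials, and the last condition is exactly the modulus condition. Hence $\Z_{\tr}(\PP^1,r\infty)(\sX)$ is the multiplicative group of quotients $P/Q$ of admissible polynomials.

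Since $\OO_s\OO_{s'}\subset\OO_{s+s'}$, Newton's identities $(a_i)\leftrightarrow(p_j)$ give a bijection of $\prod_{0<i<r}\OO_{i/r}(\sX)$ with itself. This proves that the image is as stated. It also shows that the kernel $K$ consists of those $P/Q$ for which $P$ and $Q$ have the same degree and the same coefficients $a_i$ for $i<r$.

To see that $K$ vanishes in $\ulMDM^{\eff}$, we adapt the computation of $\Z(1)$ in \cite[Lecture 4]{MVW}. Let $g=P/Q\in K(\sX)$, and let $u$ be the coordinate of $\bcube$. The $i$th coefficient of $(1-u)Q+uP$ is independent of $u$ if $i<r$. If $i\geq r$, it has a pole of order at most $1\leq i/r$ at $u=\infty$. Therefore
\begin{equation}\label{eq:htpy}
1+u(g-1)\in K(\sX\otimes\bcube).
\end{equation}
Let $K_n\subset K(-\otimes\bcube^{\otimes n})$ be the subpresheaf of sections which are trivial on all faces $u_i=0,1$. Let $C_n\subset K_n(-\otimes\bcube)$ consist of the sections which are trivial at $u=0$. By \eqref{eq:htpy}, evaluation at $u=1$ gives exact sequences
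\[0\to K_{n+1}\to C_n\to K_n\to0.\]
Thus $K=K_0$ has the resolution $\cdots\to C_1\to C_0$. The multiplication $\bcube\otimes\bcube\to\bcube$ gives a $\bcube$-homotopy between the identity of $C_n$ and zero. So every $C_n$ vanishes in $\ulMDM^{\eff}$, and hence so does $K$. The last assertions are clear.
\end{proof}

\section{The tensor square of $\OO_s$}\label{sec:square}

Fix $s=j/r$ with $0<j<r$, and let $\eta:\Z\to\OO_s$ be the unit. Multiplication on $\A^1$ defines a commutative product $\mu:P_r\otimes P_r\to P_r$ with unit the point $1$. Scaling either factor by $2$ scales the product by $2$. Since $\OO_s$ is $\Q$-linear, Proposition \ref{prop:line} shows that the only nonzero component of $\mu$ with source $\OO_s\otimes\OO_s$ or with target $\OO_s$ is
\[
m:\OO_s\otimes\OO_s\to\OO_s.
\]
Thus $m$ is commutative and $m\circ(\eta\otimes\id)=\id$. In particular $\OO_s\otimes\OO_s\cong\OO_s\oplus\ker m$.

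\begin{prop}\label{prop:square}
We have $\ker m\cong\OO_s(1)[1]$, and the symmetry acts on $\ker m$ by $-1$.
\end{prop}

Together with Proposition \ref{prop:line}, this proves Theorem \ref{thm:line}.

\begin{proof}
Let $X$ be the blow-up of $\PP^1\times\PP^1$ at $(\infty,0)$ and $(0,\infty)$, with exceptional curves $S_1$ and $S_2$, and put $S=S_1+S_2$. The product $xy$ is a morphism $\mu:X\to\PP^1$ with sections $S_1$ and $S_2$. Its fibres over $0$ and $\infty$ each consist of two $(-1)$-curves, one meeting $S_1$ and the other meeting $S_2$. Put $F=\mu^*\infty$. By (M1) we have $P_r\otimes P_r=M(X,rF+rS)$, and the product factors as
\[
M(X,rF+rS)\xrightarrow{\ \alpha\ }M(X,rF+S)\xrightarrow{\ \beta\ }M(X,rF+S_2)\xrightarrow{\ \gamma\ }P_r.
\]

Let $\Gamma\cong\Z^2$ be generated by $\theta_1(x,y)=(2x,y)$ and $\theta_2(x,y)=(x,2y)$. It acts on this sequence of modulus pairs. Let $\p\subset\Z[\Gamma]$ be the prime ideal $(\theta_1-2^j,\theta_2-2^j)$. For a complex of presheaves $K$ with an action of $\Gamma$, let $K_\p$ be its termwise localisation. This operation is exact. As $K_\p$ is a sequential colimit of copies of $K$, we have $\Hom(T,K_\p)=\Hom(T,K)_\p$ for every compact $T\in\ulMDM^{\eff}$. By Proposition \ref{prop:line}, the natural maps $\OO_s\to(P_r)_\p$ and $\OO_s\otimes\OO_s\to(P_r\otimes P_r)_\p$ are therefore isomorphisms, and $(\gamma\beta\alpha)_\p=m$. We examine the three maps in turn.

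\emph{The map $\alpha_\p$ is an isomorphism.} We lower the multiplicities of $S_1$ and $S_2$ one at a time. By symmetry, it suffices to treat
\[
K=[(X,rF+rS_1+bS_2)\to(X,rF+S_1+bS_2)],\qquad b\in\{1,r\}.
\]
This complex is supported on $S_1$. The blow-up of $\Spec k[1/x,y]$ at the origin is a neighbourhood of $S_1$ disjoint from $S_2$. Through $\mu$ it is a line bundle over $\PP^1$, on whose fibres $g=\theta_1\theta_2^{-1}$ acts by $1/2$. Let $U$ be $\PP^1\setminus\{0\}$, $\PP^1\setminus\{\infty\}$, or their intersection. Trivialising the bundle over $U$ and taking for $t$ the inverse of the fibre coordinate, we obtain by excision
\[
K_{\mu^{-1}U}\cong M(U,r\infty|_U)\otimes\fib(P_r\to P_1),
\]
where $g$ acts through $t\mapsto2t$. This object is killed by $\prod_{i=1}^{r-1}(g-2^i)$, which is not in $\p$ because $g\equiv1$ modulo $\p$. The three open sets are stable under $\Gamma$, so Mayer--Vietoris gives $K_\p=0$.

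\emph{The fibre of $\beta_\p$ is $\OO_s(1)[1]$.} By Proposition \ref{prop:tame}(3), the fibre of $\beta$ is $M(S_1,rF|_{S_1})(1)[1]\cong P_r(1)[1]$, compatibly with $\Gamma$.

\emph{The map $\gamma_\p$ is an isomorphism.} In each singular fibre of $\mu$, contract the component meeting $S_1$. The result is a $\PP^1$-bundle over $\PP^1$ with section $S_2$. One of the two resulting points lies in the modulus $rF+S_2$, and the other does not. By (M1), (M2) and Proposition \ref{prop:tame}(2), the fibre of $\gamma$ is $\Z(1)[2]$. Its endomorphism ring is $\Z$, so it is killed by $\theta_1^2-1\notin\p$.

These three statements give $\ker m\cong\OO_s(1)[1]$. The first also shows that the restriction $\iota:\OO_s\otimes\OO_s\to M(X,rF+S)$ of $\alpha$ is a split monomorphism.

It remains to study the involution $\sigma(x,y)=(y,x)$. The quotient of $\PP^1\times\PP^1$ by $\sigma$ is $\PP^2$, with coordinates $[1:x+y:xy]$. Hence $X/\sigma$ is the blow-up of $\PP^2$ at $[0:1:0]$. The function $xy$ makes it a $\PP^1$-bundle over $\PP^1$, and the exceptional curve $\ol S$ is a section whose pullback to $X$ is $S$. Let $\ol F$ be the fibre over $\infty$. By (M2), the quotient map
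\[
q:M(X,rF+S)\to M(X/\sigma,r\ol F+\ol S)\cong P_r
\]
is $\gamma\beta$. The map $X\to X/\sigma$ is finite, and the modulus on $X$ is the pullback of the modulus on $X/\sigma$. So the transpose ${}^tq$ of its graph is a modulus correspondence, and ${}^tq\circ q=1+\sigma$. On $\ker m$ we have $q\iota=0$, and thus $\iota(1+\sigma)={}^tq\,q\,\iota=0$. It follows that $\sigma=-1$ on $\ker m$.
\end{proof}

\begin{cor}\label{cor:D}
We have $\DD_s\otimes\OO_s\cong\OO_s(1)$, and $\DD_s$ is symmetric.
\end{cor}

\begin{proof}
The object $\DD_s\otimes\OO_s$ is the fibre of $\eta\otimes\id$, which is a section of $m$. So it is $(\ker m)[-1]\cong\OO_s(1)$.

Replace $\OO_s$ by a projective resolution and lift $\eta$, so that the symmetry $\tau$ of $\DD_s\otimes\DD_s$ is an involution of complexes. Let $N$ be the kernel of $\DD_s\otimes\DD_s\to\Z$. There is a $\tau$-equivariant triangle
\[
N[1]\longrightarrow\OO_s\oplus\OO_s\xrightarrow{(\eta\otimes\id,\ -\id\otimes\eta)}\OO_s\otimes\OO_s.
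\]
Here $\tau$ exchanges the two middle summands. By the sign rule, it acts on the last term as $-\sigma$. All terms are $\Q$-linear. On the parts where $\tau=-1$, the second map is $\eta\otimes\id+\id\otimes\eta:\OO_s\to\Sym^2\OO_s$. Its composite with the isomorphism $m:\Sym^2\OO_s\to\OO_s$ is multiplication by $2$. Hence $\tau$ is the identity of $N$ in $\ulMDM^{\eff}$.

The chain map $\phi=\tau-1$ sends $\DD_s\otimes\DD_s$ into $N$ and satisfies $\tau\phi=-\phi$. Thus $2\phi=0$ in the $\Q$-vector space $\Hom(\DD_s\otimes\DD_s,N)$, and so $\tau=1$.
\end{proof}

\section{Duality}\label{sec:duality}

\subsection{The rigid category}

Recall how a symmetric object $T$ of a tensor category is inverted \cite[\S 4]{Voe98}, \cite[\S 2]{Rob}. One takes the colimit of the category along $-\otimes T$. The result is a tensor category with objects $M\otimes T^{-n}$, in which the morphisms between objects $M,N$ of the original category are
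\[
\varinjlim\nolimits_n\Hom(M\otimes T^{\otimes n},N\otimes T^{\otimes n}).
\]
Every tensor functor which inverts $T$ extends to it. By Corollary \ref{cor:D}, this applies to finite tensor products of the $\DD_s$, and $\MDM_{\rig}$ is the filtered colimit of the categories so obtained. The same corollary gives a distinguished triangle in $\MDM_{\gm}$
\begin{equation}\label{eq:key}
\DD_s\longrightarrow\Z\longrightarrow\DD_s\otimes\OO_s(-1).
\end{equation}

The following formal observation is known, cf.\ \cite{Cam}.

\begin{lemma}\label{lem:sym}
If $L$ is symmetric and dualisable, then $\id\otimes\mathrm{ev}:L\otimes L^\vee\otimes L\to L$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $\mathrm{coev}\otimes\id$ is a right inverse. Duality identifies the endomorphisms of $L\otimes L^\vee\otimes L$ with those of $L^{\otimes3}$. Under this bijection, both the identity and $(\mathrm{coev}\otimes\id)\circ(\id\otimes\mathrm{ev})$ correspond to permutations of the factors. All permutations act trivially, so these two endomorphisms are equal.
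\end{proof}

\begin{prop}\label{prop:inv}
Let $\Phi:\MDM_{\gm}\to\sC$ be a tensor functor. Then $\Phi(\OO_s)$ is dualisable if and only if $\Phi(\DD_s)$ is invertible. In this case
\[
\Phi(\OO_s)^\vee\cong\Phi(\OO_s(-1)[-1]).
\]
\end{prop}

\begin{proof}
We omit $\Phi$ from the notation. In view of the triangle $\DD_s\xrightarrow{\epsilon}\Z\to\OO_s$, the object $\OO_s$ is dualisable if and only if $\DD_s$ is. Suppose this is so, and let $N$ be the cone of $\mathrm{ev}:\DD_s^\vee\otimes\DD_s\to\Z$. By Lemma \ref{lem:sym} we have $\DD_s\otimes N=0$. Tensoring \eqref{eq:key} with $N$ gives $N=0$, so $\DD_s$ is invertible. The converse is clear.

The dual of $\epsilon$ is identified with $\epsilon\otimes\DD_s^{-1}:\Z\to\DD_s^{-1}$. Hence $\OO_s^\vee\cong\OO_s\otimes\DD_s^{-1}[-1]$, and this is $\OO_s(-1)[-1]$ by Corollary \ref{cor:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
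Let $\Phi$ be a tensor functor on $\MDM_{\gm}$ which inverts all $\DD_s$. The effective motives with dualisable image form a thick subcategory closed under $\otimes$. It contains the motives of smooth projective varieties by (M3), and it contains the $P_r$ by Propositions \ref{prop:line} and \ref{prop:inv}. By Theorem \ref{thm:gen}, it is all of $\MDM^{\eff}_{\gm}$. Every object of $\MDM_{\gm}$ or $\MDM_{\rig}$ is the tensor product of an effective motive with an invertible object. This proves (1) and one implication of (2). The other implication is Proposition \ref{prop:inv}.

(3) Let $f$ be an endomorphism of $M\in\MDM_{\gm}$. If $f\otimes\DD_s$ is nilpotent, then $f$ acts nilpotently on both outer terms of the tensor product of $M$ with \eqref{eq:key}. So $f$ is nilpotent. If $f$ vanishes in $\MDM_{\rig}$, then $f\otimes\DD_{s_1}\otimes\dots\otimes\DD_{s_n}=0$ for some $s_i$, and $f$ is nilpotent by induction on $n$. Taking for $f$ the identity of a cone gives conservativity.

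(4) Since $\omega(P_r)=M(\A^1)=\Z$, we have $\omega(\OO_s)=0$ and $\omega(\DD_s)=\Z$. Next, $R(P_r)$ has the basis consisting of $1$ and of $t^j$, $t^{j-1}dt$ for $0<j<r$. Comparing the eigenvalues of $t\mapsto2t$, we find
\begin{equation}\label{eq:RO}
R(\OO_{j/r})=k\cdot t^j\oplus k\cdot t^{j-1}dt.
\end{equation}
The map $R(\eta)$ is evaluation at $t=1$, so $R(\DD_{j/r})$ is one dimensional. So is $R(\Z(1))$. Therefore both functors extend.
\end{proof}

\begin{rema}
Let $(X,D)$ be a proper normal crossings pair of pure dimension $d$. By Serre duality, the Hodge realisation of $M(X,D)^\vee(d)[2d]$ is
\[
\bigoplus\nolimits_qR\Gamma\bigl(X,\Omega^q_X(\log|D|)(-D)\bigr)[-q].
\]
Thus $\MDM_{\rig}$ contains motives for forms with zeros along $D$, as well as for forms with poles.
\end{rema}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
A symmetric object of $D(\Vect_K)$ has total dimension at most one. Hence $H(\Z(1))$ is invertible. By \eqref{eq:key} we have $H(\DD_s)\neq0$, so $H(\DD_s)$ is invertible too. Thus $H$ extends to $\MDM_{\rig}$, and its values are dualisable, that is, finite dimensional.
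\end{proof}

\subsection{Proof of Theorem \ref{thm:nogo}}

(1) Let $\Phi$ be a fully faithful tensor functor to a rigid category. Proposition \ref{prop:inv} gives
\begin{equation}\label{eq:exp}
\Hom\bigl(\Phi(\OO_s),\Phi(\Z(1)[1])\bigr)\cong\Hom\bigl(\Phi(\Z),\Phi(\OO_s)\bigr).
\end{equation}
The right hand side contains $\Phi(\eta)$, which is nonzero because $R(\eta)\neq0$. The left hand side is $\Hom_{\MDM_{\gm}}(\OO_s,\Z(1)[1])$, which vanishes by (M3) because $\omega(\OO_s)=0$. This is a contradiction.

(2) Koizumi \cite{Koi} extends the modulus Hodge sheaves to sheaves with transfers on pairs with rational modulus. On strict normal crossings pairs they are given by $\Omega^q(\log|D|)(\lceil D\rceil-|D|)$. He shows that their cohomology is invariant under blow-ups whose centres lie in $|D|$ and have normal crossings with it.

For a rational number $0<\lambda\leq1$, evaluate these sheaves on $(X,\lambda D)$. Since $\lceil\lambda\rceil=1$, the K\"unneth formula for coherent sheaves shows that their cohomology is cube invariant and multiplicative. The construction of $R$ in \cite[\S 7]{KeMi} therefore applies. It gives a tensor functor $R_\lambda$ with
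\[
R_\lambda M(X,D)=\bigoplus\nolimits_qR\Gamma\bigl(X,\Omega^q_X(\log|D|)(\lceil\lambda D\rceil-|D|)\bigr)[-q],
\]
and the inclusions of sheaves give a monoidal transformation $R_\lambda\to R$.

For a fixed strict normal crossings pair we have $\lceil\lambda D\rceil=D$ when $\lambda$ is close to $1$. The object $T$ lies in the thick subcategory generated by finitely many such pairs, so we can fix $\lambda<1$ with $R_\lambda(T)\cong R(T)$. View $R_\lambda\to R$ as a tensor functor to the derived category of arrows of vector spaces. It inverts $T$, so it extends to $\ulMDM^{\eff}_{\gm}[T^{-1}]$. A monoidal transformation is invertible on dualisable objects. But $t^{r-1}$ is not in the image of $R_\lambda(P_r)\to R(P_r)$ once $\lceil\lambda r\rceil<r$. Hence $P_r$ is not dualisable for large $r$. \qed

\begin{rema}\label{rem:exp}
The isomorphism \eqref{eq:exp} holds in $\MDM_{\rig}$. There $\eta$ corresponds to a nonzero morphism
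\[
\exp:\OO_{1/2}\longrightarrow\Z(1)[1]
\]
from the reduced motive of $(\PP^1,2\infty)$ to the reduced motive of $(\PP^1,0+\infty)$. Its Hodge realisation is nonzero because $R(\eta)$ is. By \eqref{eq:RO}, it therefore sends $d\log t$ to a nonzero multiple of $dt$, as pullback along an exponential function would. By Theorem \ref{thm:main}(2), this morphism has an image in every rigid tensor category which receives a tensor functor from $\MDM_{\gm}$.
\end{rema}

\end{document}
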